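\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oU}{\overline{U}}
\newcommand{\cov}[1]{\overset{#1}{\Longrightarrow}}

\title{An Elementary Proof for Normally Hyperbolic Invariant Manifolds
from Covering Relations and Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Capi\'nski and Sim\'o which obtains a
normally hyperbolic invariant manifold from chains of covering relations with
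cones. The proof needs only compactness, connectedness and the vanishing of a
gradient at an interior minimum. As printed, the theorem is false for chains of
more than one iterate, because two isolation properties are used but not
assumed. We prove that, under the original hypotheses, these properties are
necessary and sufficient for the conclusion. They are automatic for chains of
length one, and examples show that in general neither can be omitted.
\end{abstract}

\section{Introduction}

In this paper we give an elementary proof of the main theorem of Capi\'nski and
Sim\'o \cite[Theorem 13]{CS}. (Statements from \cite{CS} are quoted from the
arXiv version of May 2011.) The theorem finds an invariant manifold of a
diffeomorphism $f$, with its stable and unstable manifolds, in a given region
$U$. It assumes covering relations and cone conditions along chains of iterates,
whose length may vary from place to place. As in \cite{CS}, normal hyperbolicity
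is meant in the topological sense, and no smoothness of the manifolds is
claimed.

One correction is unavoidable, because \emph{the printed statement is false}.
Example \ref{ex:1} satisfies all of its hypotheses and has
$f(U)\cap U=\emptyset$. In Example \ref{ex:2} not even an iterate of $f$ has an
invariant graph in $U$. The reason is that the chains control only those orbits
which follow them. The argument in \cite{CS} takes for granted that they capture
every orbit which stays in the domain (point 3 of Theorem 11 there), and that
the limit sets of such orbits lie in $U$. We make this explicit in two
\emph{isolation conditions}, and keep the other hypotheses in their original
generality. We then prove that the isolation conditions are \emph{equivalent} to
the conclusion. Here, as in \cite{CS}, the stable and unstable manifolds consist
of the points whose forward, respectively backward, orbits stay in the domain.

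The proof is simpler than the known ones in two respects. First, the image of a
horizontal disc is found by minimizing two real functions. This replaces the
homotopy of discs and the invariance of domain behind \cite[Lemma 5]{CS}, and the
Brouwer degree of \cite{CZ1}. Second, all three manifolds come from one
statement: every horizontal disc contains exactly one point of the center-stable
set. Flat discs give the center-stable manifold. The fibres of the
center-unstable manifold are horizontal discs too, and they give the invariant
manifold. This removes the Brouwer fixed point theorem from \cite{CS}, together
with the separate uniqueness and continuity estimates.

The closest earlier works are \cite{CS} and its predecessors \cite{Z,CZ1}. From
them we take the iteration of horizontal discs, and the use of a growing
quadratic form to single out one point of a disc. Solving for the initial
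unstable coordinate in terms of the final one is the cross form of Afraimovich
and Shilnikov (see \cite[Appendix D]{BLT}), or the generating map of Chaperon
\cite{Ch}. Finding a fixed point by minimizing the displacement is a classical
argument associated with Edelstein \cite{E}. Other geometric proofs use the
Schauder theorem \cite{BB}, isolating blocks \cite{McG,KZ} or a graph transform
\cite{CZ2}. They also give smoothness, but their assumptions concern a single
iterate. Without cones one obtains invariant sets rather than manifolds
\cite{CK,SC}. Our proof does not rely on any of these results.

Section \ref{sec:setup} fixes the notation. Section \ref{sec:geometric} contains
the hypotheses and the whole proof. Section \ref{sec:verif} lists cases in which
the isolation conditions come for free, and Section \ref{sec:examples} gives the
two counterexamples.

\section{Setup}\label{sec:setup}

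We write $B_k(q,r)$ for an open Euclidean ball in $\R^k$, and $B_k=B_k(0,1)$.
Let $\Lambda$ be a compact $c$-dimensional manifold without boundary, and let
\[
D_\phi=\oB_u\times\oB_s\times\Lambda,\qquad
\mathbf B=\oB_u\times\oB_s\times\oB_c .
\]
Let $f$ be a $C^1$ diffeomorphism of an open neighbourhood of $D_\phi$ in
$\R^u\times\R^s\times\Lambda$ onto itself. This is the map called $f_\phi$ in
\cite{CS}. We fix a finite atlas $\eta_i:\oU_i\to\oB_c$, $i\in I$, of $\Lambda$,
and put
\[
\tilde\eta_i=(\mathrm{id},\mathrm{id},\eta_i),\qquad
f_{i'i}=\tilde\eta_{i'}\circ f\circ\tilde\eta_i^{-1}.
\]
Points are written as $(x,y,\lambda)$, or as $(x,y,\theta)$ in a chart, and we
abbreviate $z=(y,\theta)$. Projections are denoted by $\pi_x$, $\pi_z$, and so
on. For a fixed $r\in(0,1)$, the manifolds will be found in
\[
U=B_u(0,r)\times B_s(0,r)\times\Lambda .
\]

\section{Geometric construction of the invariant manifolds}
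\label{sec:geometric}

We first show that one covering relation carries horizontal discs to horizontal
discs. We then state the hypotheses on $f$, and finally iterate.

\subsection{Covering relations and cones}

A \emph{ch-set} is a set $N=X\times Z\subset\mathbf B$, where $X$ is a closed
ball in $\R^u$ and $Z$ is a product of closed balls in $\R^s$ and $\R^c$.

\begin{definition}
Let $N=X\times Z$ and $N'=X'\times Z'$ be ch-sets, and let $g$ be continuous on
$N$. We write $N\cov{g}N'$ if
\begin{gather}
g(\text{center of }N)\in\operatorname{int}N',\label{eq:c1}\\
\pi_xg(\partial X\times Z)\cap X'=\emptyset,\label{eq:c2}\\
q\in N,\ \pi_xg(q)\in X'\quad\text{implies}\quad
\pi_zg(q)\in\operatorname{int}Z'.\label{eq:c3}
\end{gather}
\end{definition}

For $\gamma=(a,b,c)$ with $a>0$ and $b,c<0$ we introduce two norms and a
quadratic form:
\[
|x|^2=a\|x\|^2,\qquad |z|^2=-b\|y\|^2-c\|\theta\|^2,\qquad
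Q_\gamma(x,z)=|x|^2-|z|^2 .
\]

\begin{definition}
A \emph{horizontal disc} in $(N,\gamma)$ is a set $H\subset N$ such that
$\pi_xH=X$ and $Q_\gamma(p-q)\ge0$ for all $p,q\in H$. Equivalently, $H$ is the
graph of a map $h:X\to Z$ with $|h(x)-h(x^*)|\le|x-x^*|$.
\end{definition}

\begin{lemma}\label{lem:disc}
Let $N\cov{g}N'$, with $g$ differentiable in $x$. Assume that for distinct
$p,q\in N$
\begin{equation}\label{eq:cone}
Q_\gamma(p-q)\ge0\quad\text{implies}\quad
Q_{\gamma'}(g(p)-g(q))>Q_\gamma(p-q).
\end{equation}
If $H$ is a horizontal disc in $(N,\gamma)$, then $g(H)\cap N'$ is a horizontal
disc in $(N',\gamma')$.
\end{lemma}

\begin{proof}
Put $G=\pi_x\circ g$. By (\ref{eq:c3}) and (\ref{eq:cone}) it is enough to show
that $X'\subset G(H)$. This is trivial for $u=0$, so let $u>0$.

Consider the continuous function
\[
d(z,v)=\min_{x\in X}\|G(x,z)-v\|,\qquad (z,v)\in Z\times X'.
\]
Condition (\ref{eq:cone}), for two points with the same $z$, gives
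$a'\|G(x,z)-G(x^*,z)\|^2\ge a\|x-x^*\|^2$, so $D_xG$ is invertible. If the
minimum is attained inside $X$, then the gradient $2(D_xG)^T(G-v)$ of
$\|G-v\|^2$ vanishes there, so $d=0$. If it is attained on $\partial X$, then
$d\ge\operatorname{dist}(G(\partial X\times Z),X')>0$ by (\ref{eq:c2}). Since
$Z\times X'$ is connected and $d$ has a zero by (\ref{eq:c1}), we get
$d\equiv0$.

Now fix $v\in X'$, and for each $z\in Z$ choose $\xi(z)\in X$ with
$G(\xi(z),z)=v$. The images under $g$ of two points $(\xi(z),z)$ have the same
$x$ coordinate, so $Q_{\gamma'}\le0$ on their difference. By (\ref{eq:cone}),
\[
|\xi(z)-\xi(z^*)|<|z-z^*|\qquad\text{for }z\ne z^*.
\]
If $H$ is the graph of $h$, then $T=\xi\circ h:X\to X$ strictly decreases
distances. A point $x_0$ which minimizes $|x-Tx|$ is fixed by $T$, since
otherwise $Tx_0$ would give a smaller value. Thus $G(x_0,h(x_0))=v$.
\end{proof}

\subsection{Covering, cone and isolation conditions}

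Fix finitely many ch-sets
\[
M_j=\oB_u(0,r)\times\oB_s(0,r)\times\oB_c(\theta_j,\rho),\qquad j\in J,
\]
each in its own chart $i(j)\in I$, such that the sets
$\eta_{i(j)}^{-1}(B_c(\theta_j,\rho))$ cover $\Lambda$. We identify a set in a
chart with its preimage in $D_\phi$, so the $M_j$ cover $\oU$. Put
$M=\oB_u(0,r)\times\oB_s(0,r)\times\oB_c$. Fix also $\mathbf m>1$ and
$\bg_k=(\mathbf a_k,\mathbf b_k,\mathbf c_k)$, $k=0,1$, with $\mathbf a_k>0$ and
$\mathbf b_k,\mathbf c_k<0$. The next two statements are Assumption 7 and
Definition 9 of \cite{CS}.

\begin{assumption}\label{as}
For every $i\in I$ and every horizontal disc $H$ in $(M,\bg_1)$ there is a
$j\in J$ with the following properties. The change of chart
$\tau=\tilde\eta_{i(j)}\circ\tilde\eta_i^{-1}$ is defined on $H$, the set
$\tau(H)$ is a horizontal disc in $(M_j,\bg_0)$, and
\[
Q_{\bg_0}(\tau(p)-\tau(q))>\mathbf m\,Q_{\bg_1}(p-q)
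\]
for all $p,q$ in the domain of $\tau$ with $Q_{\bg_1}(p-q)>0$.
\end{assumption}

\begin{definition}\label{def:cc}
The map $f$ \emph{satisfies cone conditions} if Assumption \ref{as} holds and
every $j\in J$ has a \emph{chain} of some length $n=n_j\ge1$,
\[
M_j=N_0\cov{f_{i_1i_0}}N_1\cov{f_{i_2i_1}}\cdots\cov{f_{i_ni_{n-1}}}N_n
\cov{\mathrm{id}}M,\qquad i_0=i(j),
\]
with cones $\gamma_0=\bg_0,\gamma_1,\dots,\gamma_n=(a,b,c)$ such that
\begin{equation}\label{eq:link}
Q_{\gamma_{l+1}}\bigl(f_{i_{l+1}i_l}(p)-f_{i_{l+1}i_l}(q)\bigr)
>Q_{\gamma_l}(p-q)
\end{equation}
for $0\le l<n$ and distinct $p,q\in N_l$, and
\begin{equation}\label{eq:last}
\mathbf a_1>a,\qquad \mathbf b_1/\mathbf a_1>b/a,\qquad
\mathbf c_1/\mathbf a_1>c/a.
\end{equation}
It \emph{satisfies backward cone conditions} if the same holds for $f^{-1}$, with
its own chains and cones, and with $x$ and $y$ exchanged.
\end{definition}

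Every link of a chain satisfies the assumptions of Lemma \ref{lem:disc}. Only
the last link, from $(N_n,\gamma_n)$ to $(M,\bg_1)$, needs a comment. If $w\ne0$
and $Q_{\gamma_n}(w)\ge0$, then (\ref{eq:last}) gives
$Q_{\bg_1}(w)\ge(\mathbf a_1/a)Q_{\gamma_n}(w)\ge Q_{\gamma_n}(w)$. The first
inequality is strict if $\pi_zw\ne0$, and the second is strict otherwise.

Let $F_j$ be the set of points which \emph{follow the chain} of $j$:
\[
F_j=\{q\in M_j:\ f^l(q)\in N_l\text{ for }1\le l\le n_j,\ f^{n_j}(q)\in\oU\}.
\]
By (\ref{eq:c2}), $\|x\|<r$ on $F_j$. Fix a compact set $K\subset D_\phi$ which
contains $\oU$, all the sets $f^l(F_j)$ with $l\le n_j$, and their counterparts
for the backward chains. The choice $K=D_\phi$, which is the one made in
\cite{CS}, is always allowed. The center-stable and center-unstable sets are the
compact sets
\[
S^\pm=\{q\in\oU:\ f^{\pm k}(q)\in K\text{ for all }k\ge0\}.
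\]

\begin{definition}
The \emph{isolation conditions} are the following.
\begin{enumerate}
\item[\rm(I1)] $S^+\cap M_j\subset F_j$ for all $j\in J$, and likewise for $S^-$
and the backward chains.
\item[\rm(I2)] Each component of $\Lambda$ contains a $\lambda$ such that $f$
maps all points of $S^+\cap S^-$ which lie over $\lambda$ into $\oU$.
\end{enumerate}
\end{definition}

Both conditions only confine orbits. Neither asserts that any orbit stays in
$K$.

\subsection{Existence of the manifolds -- main result}

For $p,q\in M_j$ we write
$Q_j(p,q)=Q_{\bg_0}(\tilde\eta_{i(j)}(p)-\tilde\eta_{i(j)}(q))$. In the next two
statements only the forward half of (I1) is used.

\begin{lemma}\label{lem:point}
Let $f$ satisfy cone conditions, and let $H$ be a horizontal disc in
$(M_j,\bg_0)$. Then $H$ contains a point of $S^+\cap F_j$. If {\rm(I1)} holds,
then $H$ contains no other point of $S^+$.
\end{lemma}

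\begin{proof}
Apply Lemma \ref{lem:disc} to each link of the chain, and then Assumption
\ref{as}. This shows that $f^{n_j}(H\cap F_j)$ is a horizontal disc in some
$(M_{j'},\bg_0)$, and that for distinct $p,q\in H\cap F_j$
\begin{equation}\label{eq:grow}
Q_{j'}(f^{n_j}(p),f^{n_j}(q))>\mathbf m\,Q_j(p,q)\ge0 .
\end{equation}
Starting from $H_0=H$ and $j_0=j$, we thus obtain horizontal discs
$H_k\subset M_{j_k}$ with $H_{k+1}=f^{n_{j_k}}(H_k\cap F_{j_k})$. Put
$t_k=n_{j_0}+\dots+n_{j_{k-1}}$. The sets $f^{-t_k}(H_k)$ are compact, nonempty
and decreasing, so their intersection $C\subset H$ is nonempty. Its points
follow the chains of $j_0,j_1,\dots$ in turn, hence $C\subset S^+\cap F_j$.

For distinct $p,q\in C$, the numbers $Q_{j_k}(f^{t_k}(p),f^{t_k}(q))$ would tend
to infinity by (\ref{eq:grow}). They are at most $4\mathbf a_0r^2$, so $C$ is a
single point. Finally, under (I1) the map $f^{n_{j_k}}$ sends $H_k\cap S^+$ into
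$H_{k+1}\cap S^+$, so $H\cap S^+\subset C$.
\end{proof}

\begin{theorem}\label{th:cs}
If $f$ satisfies cone conditions and {\rm(I1)}, then $S^+$ is the graph of a
continuous map $\oB_s(0,r)\times\Lambda\to B_u(0,r)$. Moreover,
\begin{equation}\label{eq:vert}
Q_j(p,q)<0\qquad\text{for distinct }p,q\in S^+\cap M_j .
\end{equation}
\end{theorem}

\begin{proof}
Each flat disc $\oB_u(0,r)\times\{(y,\lambda)\}$ in $\oU$ is a horizontal disc
in some $M_j$. By Lemma \ref{lem:point} it contains exactly one point of $S^+$,
and $\|x\|<r$ there. So $S^+$ is a graph, and a map with a compact graph is
continuous.

Distinct points $p,q\in M_j$ with $Q_j(p,q)\ge0$ lie on a common horizontal
disc, namely the graph of
\[
h(x)=\pi_zp+t(x)\,\pi_z(q-p),
\]
where $\pi_xp+t(x)\pi_x(q-p)$ is the point of the segment $[\pi_xp,\pi_xq]$
nearest to $x$. By Lemma \ref{lem:point} they cannot both belong to $S^+$.
\end{proof}

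We denote the triples $\bg_0$ of the forward and backward conditions by
$(\mathbf a_0^{\rm f},\mathbf b_0^{\rm f},\mathbf c_0^{\rm f})$ and
$(\mathbf a_0^{\rm b},\mathbf b_0^{\rm b},\mathbf c_0^{\rm b})$. In the second
one $\mathbf b_0^{\rm b}>0$ and $\mathbf a_0^{\rm b},\mathbf c_0^{\rm b}<0$.

\begin{theorem}[Main Theorem]\label{th:main}
Let $f$ satisfy cone conditions and backward cone conditions, with
\begin{equation}\label{eq:ab}
|\mathbf a_0^{\rm f}|>|\mathbf a_0^{\rm b}|,\qquad
|\mathbf b_0^{\rm f}|<|\mathbf b_0^{\rm b}| .
\end{equation}
Then the following two statements hold if and only if the isolation conditions
do.
\begin{enumerate}
\item The sets $S^+$, $S^-$ and $\Lambda_\phi:=S^+\cap S^-$ are the images of
continuous monomorphisms
\begin{align*}
W^s&:\oB_s(0,r)\times\Lambda\to\oU, & \pi_{y,\lambda}W^s(y,\lambda)&=(y,\lambda),\\
W^u&:\oB_u(0,r)\times\Lambda\to\oU, & \pi_{x,\lambda}W^u(x,\lambda)&=(x,\lambda),\\
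\chi&:\Lambda\to U, & \pi_\lambda\chi(\lambda)&=\lambda,
\end{align*}
and $W^s$, $W^u$ map $B_s(0,r)\times\Lambda$, $B_u(0,r)\times\Lambda$ into $U$.
\item $f(\Lambda_\phi)=\Lambda_\phi$, and $f^{\pm k}(p)$ converges to
$\Lambda_\phi$ as $k\to\infty$ for every $p\in S^\pm$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The graphs.} Assume (I1). Theorem \ref{th:cs}, applied to $f$ and to
$f^{-1}$, gives $W^s$ and $W^u$. Fix $\lambda\in\Lambda$. By (\ref{eq:vert}) for
$f^{-1}$ and by (\ref{eq:ab}), the difference $(\Delta x,\Delta y)$ of two points
of the fibre $W^u(\oB_u(0,r),\lambda)$ satisfies
\[
|\mathbf b_0^{\rm f}|\,\|\Delta y\|^2\le|\mathbf b_0^{\rm b}|\,\|\Delta y\|^2
\le|\mathbf a_0^{\rm b}|\,\|\Delta x\|^2\le|\mathbf a_0^{\rm f}|\,\|\Delta x\|^2 .
\]
So this fibre is a horizontal disc for $f$. By Lemma \ref{lem:point} it meets
$S^+$ in exactly one point $\chi(\lambda)$. The graph $\Lambda_\phi$ is compact,
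so $\chi$ is continuous. It lies in $U$, because $\|x\|<r$ on $S^+$ and
$\|y\|<r$ on $S^-$.

\emph{Invariance.} The set $\Lambda_\phi$ consists of the points of $\oU$ whose
full orbit lies in $K$. Hence, for $q\in\Lambda_\phi$ and $k\in\mathbb Z$,
\begin{equation}\label{eq:clopen}
f^k(q)\in\oU\iff f^k(q)\in\Lambda_\phi\iff f^k(q)\in U .
\end{equation}
The set $\{\lambda:f(\chi(\lambda))\in\Lambda_\phi\}$ is therefore closed and
open. By (I2) it meets every component, so $f(\Lambda_\phi)\subset\Lambda_\phi$.
By (I1), each $q\in\Lambda_\phi$ has $f^{-n}(q)\in\oU$ for some $n\ge1$. Thus
$q\in f^n(\Lambda_\phi)\subset f(\Lambda_\phi)$.

\emph{Convergence.} Let $p\in S^+$, and let $q$ be an accumulation point of its
forward orbit. The full orbit of $q$ lies in $K$. By (I1) the orbit of $p$
returns to $\oU$ with gaps at most $\max_jn_j$, so the orbit of $q$ meets $\oU$.
It therefore meets $\Lambda_\phi$, and $q\in\Lambda_\phi$ by invariance. As $K$
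is compact, $f^k(p)\to\Lambda_\phi$. The argument for $S^-$ is symmetric.

\emph{Necessity.} Assume 1 and 2, and let $q\in S^+\cap M_j$. By Lemma
\ref{lem:point}, the flat disc through $q$ contains a point of $S^+\cap F_j$. By
1 this point is $q$. The same applies to $S^-$, which gives (I1). Condition (I2)
follows from 2.
\end{proof}

\begin{remark}
The manifolds are Lipschitz in each box. For $W^s$ and $W^u$ this is
(\ref{eq:vert}). For $\chi$ one adds the forward and backward versions of
(\ref{eq:vert}) and uses (\ref{eq:ab}), as in \cite{CS}.
\end{remark}

\section{Verification of the isolation conditions}\label{sec:verif}

In the following situations one or both conditions need no separate check.

\begin{lemma}
Let $f$ satisfy cone conditions, backward cone conditions and {\rm(\ref{eq:ab})}.
\begin{enumerate}
\item If all chains have length one, then {\rm(I1)} and {\rm(I2)} hold for
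$K=\oU$.
\item Suppose that $\pi_\lambda f$ depends only on $\lambda$, and that
{\rm(\ref{eq:link})} and its backward version hold on the larger sets
$\oB_u\times\oB_s\times\pi_\theta N_l$. Then {\rm(I1)} holds for $K=D_\phi$.
\item If $\Lambda$ is connected and {\rm(I1)} holds, then
$f^d(\Lambda_\phi)=\Lambda_\phi$ for $d=\gcd\{n_j:j\in J\}$. In particular,
{\rm(I2)} holds when $d=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $N_1=X_1\times Z_1$. Since $N_1\cov{\mathrm{id}}M$, the ball $\oB_u(0,r)$
contains the center of $X_1$ and misses $\partial X_1$, so it lies in $X_1$. If
$q\in M_j$ and $f(q)\in\oU$, then $f(q)\in N_1$ by (\ref{eq:c3}), so $q\in F_j$.
The backward case is symmetric, and (I2) is trivial for $K=\oU$.

2. Let $q\in S^+\cap M_j$. Let $q^*\in F_j$ be the point constructed in Lemma
\ref{lem:point} on the flat disc through $q$. The two forward orbits stay in
$D_\phi$ and have the same $\lambda$ coordinates. If $q\ne q^*$, then
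(\ref{eq:grow}) applies to this pair along every chain followed by $q^*$. This is
impossible, because the forms $Q_{j_k}$ are at most $4\mathbf a_0$ on $D_\phi$.
The backward case is symmetric.

3. The construction of $\chi$ and (\ref{eq:clopen}) used only (I1). Since
$\Lambda$ is connected, they show that a set $f^k(\Lambda_\phi)$ which meets
$\oU$ is contained in $\Lambda_\phi$. By (I1) this applies to $k=n_j$, and then
also to $k=-n_j$. So $f^{n_j}(\Lambda_\phi)=\Lambda_\phi$ for all $j$, and $d$ is
an integer combination of the $n_j$.
\end{proof}

\section{Examples}\label{sec:examples}

We now show that the isolation conditions do not follow from the other
hypotheses. In both examples $u=s=c=1$ and $\Lambda=\R/L\mathbb Z$, with an even
integer $L\ge6$. The map is a diffeomorphism of $\R^2\times\Lambda$, which embeds
in $\R^3$ as an open set, as \cite{CS} requires.

The charts are $\eta_i(\lambda)=\lambda-i/2$, on the arcs of radius $1$ around
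the points $i/2$. Each chart carries one box $M_j$, with $\theta_j=0$,
$\rho=1/2$ and $r=1/100$. We take $\bg_0=(2,-1,-1)$ for $f$ and $\bg_0=(-1,2,-1)$
for $f^{-1}$, so (\ref{eq:ab}) holds. In both cases $\bg_1=\bg_0/2$ and
$\mathbf m=3/2$. Changes of chart are translations, and the $\theta$ coordinate
of a horizontal disc stays within $1/4+\sqrt2\,r<\rho$ of the center of some
chart. Hence Assumption \ref{as} holds. Condition (\ref{eq:last}) reads
\begin{equation}\label{eq:last2}
a<\min(1,2|b|,2|c|).
\end{equation}
All local maps below preserve $\theta$. The set $N_l$ will always have
$|\theta|\le1-2^{-l-1}$, so we specify only its other two sides.

\begin{example}\label{ex:1}
Let $g$ be a decreasing diffeomorphism of $\R$ with
\[
g(x)=\tfrac12-2x\quad\text{for }|x|\le\tfrac1{10},\qquad
g(x)=1-2x\quad\text{for }|x-\tfrac12|\le\tfrac1{10},
\]
and let $f(x,y,\lambda)=(g(x),g^{-1}(y),\lambda)$. In the $(x,y)$ plane, $f$
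exchanges the points $(0,0)$ and $(\frac12,\frac12)$. Near both it is affine,
with linear part $\operatorname{diag}(-2,-\frac12)$.

Let $N_1$ have center $(\frac12,\frac12)$ and radii $r,r$. Let $N_2$ have center
$(0,0)$ and radii $\frac32r,\frac34r$. Then
$M_j\Longrightarrow N_1\Longrightarrow N_2\cov{\mathrm{id}}M$. The cones
$\gamma_l=(2\cdot3^{-l},-1,-2^{-l})$ satisfy (\ref{eq:link}) and
(\ref{eq:last2}). Exchanging $x$ and $y$ turns $f$ into $f^{-1}$, so the backward
cone conditions hold as well.

All hypotheses of \cite[Theorem 13]{CS} are satisfied. Yet
$f(\oU)\cap\oU=\emptyset$, so $U$ contains no nonempty invariant set. If $K$ is
the union of $\oU$ and its translate by $(\frac12,\frac12,0)$, then (I1) holds
and (I2) fails.
\end{example}

The example above still has an invariant graph for $f^2$. The next one shows that
passing to an iterate does not repair the statement.

\begin{example}\label{ex:2}
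Let $g$ be a smooth odd function with $g'\ge\frac12$ and $g(w)=2w-1$ for
$w\ge\frac34$, whose only fixed points are $0,\pm1$. Choose a smooth
$1$-periodic loop $(t,\sigma)$ in
\[
\bigl([-1,1]\times\{4\}\bigr)\cup\bigl(\{\pm1\}\times[\tfrac14,4]\bigr)
\]
which rests at each of the points $(0,4)$, $(1,\frac14)$, $(-1,\frac14)$ during
a closed interval of length $\frac14$. Replace $x$ by the coordinate
$w=t(\lambda/L)+\sigma(\lambda/L)\,x/r$, so that $|w-t|\le\sigma$ on $\oU$. In
these coordinates define
\[
f(w,y,\lambda)=(g(w),\,y/4,\,\lambda+L/4).
\]
A continuous graph over $\Lambda$ which is invariant under $f^k$, $k\ge1$, is
fixed pointwise by $f^{4k}$. On it $w$ takes values in $\{0,\pm1\}$, and so is
constant. But some fibres of $\oU$ have $w\ge\frac34$ and others have
$w\le-\frac34$. Hence \emph{no iterate of $f$ has an invariant graph in $\oU$}.

We check that the hypotheses hold for large $L$. Fix $M_j$, and follow its center
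under the rotation, forward or backward. In the $l$-th chart visited, first
freeze $(t,\sigma)$ at its value $(t_l,\sigma_l)$ at the center of that chart.
Then $w$ is an affine function of $x$, and the local maps are
$(g(w),y/4,\theta)$ or its inverse. The ch-sets below have $|w|\le4$, so they lie
in $\mathbf B$.

\emph{Forward chain.} By symmetry assume that $t_0\ge0$. Choose $14\le n\le17$
with $(t_n,\sigma_n)=(1,\frac14)$. Let $N_1,\dots,N_n$ be centered at $w=1$,
$y=0$, with $y$-radius $r/2$. Their $w$-radius is $\frac14$, except that it is
$\frac13$ for $N_n$, and is $2$ for $N_1$ when $\sigma_0=4$. The covering
relations follow from the formula for $g$ and from $g([0,1])=[0,1]$. For the
cones take the forms
\[
A_l\,\Delta w^2-\Delta y^2-2^{-l}\Delta\theta^2,
\]
with $A_0=2r^2/\sigma_0^2$, $A_1=5A_0$, $A_2=5A_1$, and $A_{l+1}=A_l/3$ for
$l\ge2$. Condition (\ref{eq:link}) holds because $g'\ge\frac12$ everywhere and
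$g'=2$ on $N_2,\dots,N_{n-1}$. Condition (\ref{eq:last2}) holds because
$a=A_n\sigma_n^2/r^2\le450\cdot3^{-n}<2^{1-n}$.

\emph{Backward chain.} Choose $1\le n\le4$ with $(t_n,\sigma_n)=(0,4)$. Let
$N_1,\dots,N_n$ be given by $|w|\le\frac72$, $|y|\le2r$. The covering relations
hold because $g^{-1}([-5,5])=[-3,3]$ and $y$ is multiplied by $4$. The forms
\[
2\cdot10^{-l}\Delta y^2-5^{-l}(r/\sigma_0)^2\Delta w^2-2^{-l}\Delta\theta^2
\]
satisfy (\ref{eq:link}) because $(g^{-1})'\le2$. They satisfy (\ref{eq:last2}),
with $x$ and $y$ exchanged, because $\sigma_n\ge\sigma_0$.

For the frozen maps the covering relations hold with margins independent of $j$
and $L$. The two sides of (\ref{eq:link}) differ by at least $\kappa\|p-q\|^2$,
and both $\kappa>0$ and a bound on the coefficients of the forms can be chosen
independently of $j$ and $L$. The true local maps differ from the frozen ones by
$O(1/L)$ in the $C^1$ norm on $\mathbf B$. So for large $L$ the same ch-sets and
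cones, written in the coordinates $(x,y,\theta)$, work for $f$.

Full orbits in $K=D_\phi$ have $|w|\le1$ and $y=0$. Hence (I2) holds at any
$\lambda$ which is mapped to a fibre with $(t,\sigma)=(0,4)$. By Theorem
\ref{th:main}, it is (I1) that fails.
\end{example}

\section{Final comments}

The construction consists of Lemma \ref{lem:disc}, which moves a disc one step,
and Lemma \ref{lem:point}, which iterates it. Differentiability enters only once,
to show that an interior minimum of $\|G-v\|$ is zero. Of (\ref{eq:ab}), the
proof of Theorem \ref{th:main} needs only the weaker inequality
$|\mathbf a_0^{\rm b}\mathbf b_0^{\rm f}|\le
|\mathbf a_0^{\rm f}\mathbf b_0^{\rm b}|$.

The examples concern the general statements in \cite[Section 3]{CS}. They say
nothing against the result of that paper on the driven logistic map, which we
have not re-examined.

\end{document}
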